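\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\MB{\overline{M}}
\def\gr{\mathrm{Gr}}
\def\Pic{\mathrm{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of semiampleness for the Hodge bundle of stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hodge line bundle is not semiample on the moduli space of stable surfaces with $K^2=8g-1$ and $\chi=g+2$, for any $g\geq 1$, although it is semiample on the normalization of every moduli space of stable surfaces. In fact the Torelli morphism for stable curves has no analogue on these spaces. The obstruction comes from chains of complete curves with constant periods, which link a dense set of isogenous K3 surfaces.
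\end{abstract}

\maketitle

The purpose of this note is to decide whether the \emph{Hodge line bundle} $\lambda=\det f_*\omega$ is semiample on the moduli spaces $\MB_{K^2,\chi}$ of stable surfaces. For stable curves it is, being pulled back under the Torelli morphism to the Satake compactification \cite{Na}. Green, Griffiths, Laza and Robles \cite{GGLR} proposed to compare moduli of stable surfaces with completed period images in the same way. A Torelli morphism for surfaces ought to contract exactly the curves along which the Hodge structures $\gr^W_wH^2$ are constant, and semiampleness of $\lambda$ would provide one.

Fujino \cite{Fu} proved that $\lambda$ is nef. Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} have since constructed the completed period images, and shown that the Griffiths line bundle of an integral variation of Hodge structure is semiample (see also \cite{HLS}). This gives semiampleness of $\lambda$ on the \emph{normalization} of the locus of smoothable surfaces; a related extension theorem for period maps of hypersurfaces is due to Park \cite{Pa}. However, $\MB_{K^2,\chi}$ is typically reducible, and can have components containing no smooth surface. To our knowledge the question for the moduli space itself has remained open.\footnote{The same difficulty with non-normality is pointed out for Calabi--Yau moduli in \cite{Ha}.}

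The answer has two parts. Theorem \ref{Tnorm} deduces from \cite{BFMT} that $\lambda$ is semiample on the normalization of every component, smoothable or not. Our main result, Theorem \ref{Tmain}, is that one cannot do without normalizing:
\begin{equation*}
\text{$\lambda$ is not semiample on $\MB_{8g-1,\,g+2}$, for any $g\geq 1$.}
\end{equation*}
More strongly, no morphism from this space contracts exactly the curves of $\lambda$-degree zero.

The proof starts from a K3 double cover $S$ of $\PP^1\times\PP^1$, which has two genus one fibrations and hence two Jacobians. We attach stable surfaces to $S$ and deform them in two ways, neither of which changes the rational Hodge structures $\gr^W_wH^2$. The first deformation (Proposition \ref{Pfiber}) replaces $S$ by another double cover with the same first Jacobian. The second (Proposition \ref{Ppoint}) exchanges the roles of the two fibrations. Alternating them generates a non-discrete subgroup of $\mathrm{O}(2,18)$, so that a Torelli morphism would have to be constant on a dense set of periods.

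Infinite equivalence relations are a familiar obstruction to descending semiampleness from a normalization; see \cite{Ke,Ko2}. The work here lies in producing one inside the moduli space. Note that our surfaces are reducible, and we do not claim that they are smoothable. Whether $\lambda$ is semiample on the (non-normalized) closure of the locus of smooth surfaces is not decided here.

\section{Degrees of the Hodge line bundle}

We work over $\CC$. A \emph{stable surface} is a connected projective semi-log-canonical (slc) surface with ample canonical class. A \emph{stable family} $f\colon \cX\to B$ over a smooth base is a flat projective morphism with stable fibers and $K_{\cX}$ $\QQ$-Cartier, and similarly for pairs. It induces a morphism to the coarse moduli space $\MB=\MB_{K^2,\chi}$, which is projective \cite{Ko4}.

Stable surfaces are Cohen--Macaulay, and slc pairs are Du Bois (\cite{KK}, \cite[Cor.~6.32]{Ko3}). So $H^2(X,\CC)\to H^2(X,\cO_X)$ is surjective and identifies its target with $\gr_F^0H^2(X)$. Moreover $R^2f_*\cO_{\cX}$ is locally free and commutes with base change \cite{DJ}. Its dual is $f_*\omega_{\cX/B}$, whose determinant defines the $\QQ$-line bundle $\lambda$ on $\MB$.

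\subsection{Canonical extensions}

Let $f$ be a stable family of surfaces with $B$ smooth and projective. Suppose that $U\subset B$ is the complement of a normal crossing divisor, and is small enough that $\cH=R^2f_*\QQ|_U$ is an admissible variation of mixed Hodge structure. Assume that its local monodromies are unipotent. We denote canonical extensions by a bar, and set
$$\cH_w:=\gr^W_w\cH,\qquad \mu_w:=(\det\gr_F^0\overline{\cH}_w)^{-1}\qquad(w=0,1,2).$$
The next statement is a form of the cohomological insignificance of Du Bois singularities \cite{St,KL}, and is close to \cite{FF}. We include the argument because our general fibers are singular.

\begin{prop}\label{Pcan}
We have $\lambda\cong\mu_0\otimes\mu_1\otimes\mu_2$ on $B$.
\end{prop}

\begin{proof}
The two sides are identified over $U$, and we must rule out zeroes and poles along $B\setminus U$. Both sides commute with pullback to curves meeting $U$. So we may take $B$ to be a curve, work near a point $0\notin U$, and make finite base changes. By admissibility \cite{SZ}, it is enough to show that $R^2f_*\cO_{\cX}=\overline{\cH}/F^1$.

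The preimage of a small disk retracts onto $X_0$, and $H^2(X_0,\CC)$ surjects onto $H^2(X_0,\cO)$. By Nakayama's lemma, $R^2f_*\cO_{\cX}$ is generated near $0$ by images of monodromy-invariant classes. These are sections of $\overline{\cH}$, whence $R^2f_*\cO_{\cX}\subseteq\overline{\cH}/F^1$. With $\cH':=\cH^{\vee}(-2)$, the dual statement is $F^2\overline{\cH'}\subseteq f_*\omega_{\cX/B}$.

For the other inclusion, let $\cH''$ be the variation with fibers $H^2(X_t^{\mathrm{sm}})$. The dual of $H^2_c(X_t^{\mathrm{sm}})\to H^2(X_t)$ is a morphism $\cH'\to\cH''$. On $F^2$ it is (up to a constant) the restriction of $2$-forms, hence injective. It remains injective on $F^2$ of the limit mixed Hodge structures, since passing to the limit is exact and preserves $\dim F^2$. Thus $F^2\overline{\cH'}$ is a subbundle of $F^2\overline{\cH''}$.

After a base change, choose a semistable resolution $\tilde f\colon\tilde{\cX}\to B$ of the normalization of $\cX$, in which the preimages of the singular loci of the general fibers form a divisor $\Theta$ with $\Theta+\tilde X_0$ normal crossing. Then $F^2\overline{\cH''}=\tilde f_*\omega_{\tilde{\cX}/B}(\Theta)$ by \cite[\S5]{SZ}. As $(\cX,X_0)$ is slc, sections of $\omega_{\cX}(X_0)$ pull back to sections of $\omega_{\tilde{\cX}}(\Theta+\tilde X_0)$. So $f_*\omega_{\cX/B}$ lies in $F^2\overline{\cH''}$, and therefore in the subbundle $F^2\overline{\cH'}$.
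\end{proof}

When $B$ is a curve, $\deg\mu_w$ is the integral of a semipositive curvature form, which vanishes identically just when the Hodge filtration of $\cH_w$ is flat \cite{Gr,Sd}. Calling an irreducible complete curve in $\MB$ \emph{$\lambda$-trivial} if $\lambda$ has degree zero on it, we get

\begin{cor}\label{Cdeg}
An irreducible complete curve in $\MB$ is $\lambda$-trivial if the Hodge structures $\gr^W_wH^2$ are locally constant at its general point, and has positive $\lambda$-degree otherwise.
\end{cor}

\subsection{The normalized moduli space}

Recall from \cite{BFMT} that for a polarizable integral variation $\mathcal{V}$ of pure Hodge structure on $U$ with unipotent local monodromies, the Griffiths line bundle $\bigotimes_p\det F^p\overline{\mathcal{V}}$ is semiample on $B$. Since $\det\overline{\cH}_w$ is torsion, so is $\mu_0$. Up to torsion, the Griffiths line bundles of $\cH_1$ and $\cH_2$ are $\mu_1$ and $\mu_2^{\otimes 2}$. By Proposition \ref{Pcan}, $\lambda$ is semiample on $B$.

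Every component of $\MB$ is dominated by a smooth projective variety carrying a stable family \cite[Prop.~2.7]{Ko1}, which meets our hypotheses after an alteration. Semiampleness descends along proper surjections onto normal varieties \cite{Ft}. This proves

\begin{thm}\label{Tnorm}
For all $K^2$ and $\chi$, the Hodge line bundle is semiample on the normalization of $\MB_{K^2,\chi}$.
\end{thm}

To see what can go wrong on $\MB$ itself, we make the following

\begin{defn}
Two points of $\MB$ belong to the same \emph{$\lambda$-class} if they are equal or are joined by a finite connected chain of $\lambda$-trivial curves.
\end{defn}

A morphism that contracts all $\lambda$-trivial curves is constant on the Zariski closure of each $\lambda$-class. So we shall look for a class whose closure contains a curve of positive degree.

\subsection{Capping off genus one curves}\label{Scap}

The deformations in \S\ref{S2} are naturally deformations of pairs, of the following kind.

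\begin{defn}
A \emph{frame} is a stable pair $(Y,\Delta=\Delta_1+\Delta_2)$ such that:
\begin{itemize}[leftmargin=0.5cm]
\item each $\Delta_i$ is an irreducible curve of arithmetic genus one, smooth or nodal, and the two meet transversally at a single point $o$, which is smooth on both;
\item $Y$ is smooth, except possibly for quotient singularities at the nodes of the $\Delta_i$; and
\item $h^1(\cO_Y)=0$, $h^2(\cO_Y)=1$, and $(K_Y+\Delta)^2=3$.
\end{itemize}
A \emph{family of frames} is a stable family of such pairs in which $\Delta_1$ and $\Delta_2$ are flat.
\end{defn}

The moduli of the $\Delta_i$ are going to vary. We therefore need to complete $Y$ to a stable surface in such a way that $H^1(\Delta)$ does not contribute to $H^2$.

Fix $g\geq1$, a smooth curve $N$ of genus $g$ with an involution $\iota$ such that $N/\iota\cong\PP^1$, and a fixed point $n$ of $\iota$. Fix also a non-isotrivial family of stable $2$-pointed genus one curves $(E,o',o'')$ over a smooth projective curve $B_0$, with smooth general member and $o'-o''$ of order two. Translation by $o'-o''$ extends to an involution $\tau$ of the family, which swaps the markings and acts trivially on $H^1(\cO_E)$. On a singular fiber, $\tau$ is either a free rotation of a $2$-gon or multiplication by $-1\in\mathbb{G}_m$ on a nodal cubic. The quotients $E/\tau$ define a finite flat surjection from $B_0$ to the stack $\overline{\mathcal{M}}_{1,1}$.

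The \emph{cap} attached to $E$ is the surface
$$Z:=(E\times N)/(\tau,\iota),$$
with boundary the images of $E\times\{n\}$ and $\{o',o''\}\times N$. These are copies of $E/\tau$ and $N$ meeting transversally at one point. The involution has finitely many fixed points, and the log canonical class upstairs has bidegree $(2,2g-1)$. So the caps form a stable family of pairs of volume $4g-2$. Because $\iota$ acts by $-1$ on $H^1(\cO_N)$, the K\"unneth formula gives
\begin{equation}\label{eZ}
H^2(\cO_Z)=0,\qquad H^1(\cO_Z)\overset{\cong}{\to}H^1(\cO_{E/\tau}),\qquad H^1(\cO_Z)\overset{0}{\to}H^1(\cO_N).
\end{equation}

A \emph{decoration} of a frame is a choice of two points of $B_0$, with fibers $E_1,E_2$, and of pointed isomorphisms $\Delta_i\cong E_i/\tau$. Given one, we glue the two caps along $N$ and then attach $Y$:
$$W:=Z_1\cup_NZ_2,\qquad X:=Y\cup_{\Delta}W.$$
When both $\Delta_i$ are smooth, $X$ is a normal crossing surface with three components and one triple point.

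\begin{prop}\label{Pcap}
This construction takes a family of decorated frames over a smooth variety $T$ to a stable family of surfaces with $K^2=8g-1$ and $\chi=g+2$. If $T$ is a curve, the closure of its image in $\MB$ is a point or a $\lambda$-trivial curve when $H^{2,0}(Y_t)$ is generically flat, and is a curve of positive $\lambda$-degree otherwise.
\end{prop}

\begin{proof}
Form the two pushouts over $T$. The exact sequences
$$0\to\cO_W\to\cO_{Z_1}\oplus\cO_{Z_2}\to\cO_N\to0,\qquad 0\to\cO_X\to\cO_Y\oplus\cO_W\to\cO_{\Delta}\to0$$
show that the result is flat, commutes with base change, and is Cohen--Macaulay. It has double normal crossings in codimension one. By \cite[Thm.~5.38]{Ko3}, such a variety is slc (in particular, its canonical class is $\QQ$-Cartier) provided that its normalization with the conductor is log canonical and the gluing preserves the different. The first condition holds since the three pieces are stable families of pairs.

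For the second, observe that along the gluing loci the pieces and their conductors are smooth, except at the triple point and the nodes of the $\Delta_i$. These points form a set finite over $T$, so the different can be computed on a general fiber. Over each such point the conductor has two branches on either side, giving coefficient $1$ on either side. Hence the total space is slc, and so is each fiber by the same criterion. Ampleness is checked on the pieces, and $K_X^2=3+2(4g-2)$.

By \eqref{eZ}, the first sequence yields $H^1(\cO_W)\cong H^1(\cO_{\Delta})$ and $H^1(\cO_N)\cong H^2(\cO_W)$. The second then yields
$$H^1(\cO_X)=0,\qquad H^2(\cO_X)\cong H^2(\cO_Y)\oplus H^1(\cO_N),$$
so $\chi(\cO_X)=g+2$. All the varieties involved are Du Bois, so these isomorphisms are $\gr_F^0$ of Mayer--Vietoris morphisms of mixed Hodge structure. Thus $\gr^W_1H^2(X)\cong H^1(N)$ is constant, while $\gr^W_2H^2(X)\to H^2(Y)$ is an isomorphism on $(2,0)$-parts. Corollary \ref{Cdeg} finishes the proof.
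\end{proof}

Each frame $Y$ has finitely many decorations, and so determines a nonempty finite set $[Y]\subset\MB_{8g-1,g+2}$. This set does not depend on the order of $\Delta_1$ and $\Delta_2$. Write $Y\approx Y'$ if $[Y]$ and $[Y']$ meet the same $\lambda$-classes.

\begin{cor}\label{Cpath}
In a family of frames over a smooth connected curve $T$ with $H^{2,0}(Y_t)$ generically flat, any two fibers satisfy $Y_t\approx Y_{t'}$.
\end{cor}

\begin{proof}
The decorations are parametrized by a base change of $B_0^2\to\overline{\mathcal{M}}_{1,1}^2$, which is finite and flat over $T$. So every decoration of $Y_t$ lies on an irreducible curve surjecting onto $T$. Apply Proposition \ref{Pcap} to its normalization.
\end{proof}

\section{Constructing chains of $\lambda$-trivial curves}\label{S2}

From now on $\MB=\MB_{8g-1,g+2}$. We shall use repeatedly an elementary fact about one-parameter families of binary quartics: the discriminant has a simple zero exactly when the quartic has one double and two simple roots, and the curve of roots is smooth there.

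\subsection{Elliptic surfaces with a double fiber}

Let $t$ be a coordinate on $\PP^1$. Consider the $25$-dimensional space of tuples $v=(b;a_0,\ldots,a_4)$, where $b\in\CC$ and the $a_i(t)$ are binary forms of degrees $5,4,4,3,3$. Put $\ell:=t-b$ and
\begin{align*}
G(y)&:=a_0+\ell a_1y+\ell a_2y^2+\ell^2a_3y^3+\ell^2a_4y^4,\\
I&:=12a_0a_4-3\ell a_1a_3+a_2^2,\\
J&:=72a_0a_2a_4+9\ell a_1a_2a_3-27\ell a_1^2a_4-27\ell a_0a_3^2-2a_2^3.
\end{align*}
The forms $I,J$ have degrees $8,12$, and the classical invariants of the quartic $G$ are $\ell^2I$ and $\ell^3J$. Let $V$ be the open set where $\delta:=4I^3-J^2$ has $24$ distinct zeroes, $a_4$ has $3$ distinct zeroes, and $a_4(a_2^2-4a_0a_4)$ does not vanish at $b$. Let $V_0\subset V$ be the smooth irreducible divisor $\{a_0(b)=0\}$.

For $v\in V_0$, the form $G/\ell$ has bidegree $(4,4)$ and invariants $I,J$. So
$$S_v\colon\;\;\eta_0^2=G(y)/\ell$$
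is a smooth K3 double cover of $\PP^1\times\PP^1$, with genus one fibrations $f_1=t$ and $f_2=y$. The first has $24$ irreducible nodal fibers. One of the nodes, $q_v$, lies over $(b,\infty)$, and the fiber of $f_2$ through it is smooth. Conversely, every double cover and node with these properties arises from some $v\in V_0$, for any coordinate $t$ which is finite at the node: choose $y$ to be $\infty$ there. In particular $V_0\neq\emptyset$.

To define a surface for every $v\in V$, give variables $u,m,w,x,z$ the bidegrees $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$, $(5,2)$, and regard the $a_i$ as forms in $(u^2,m)$ through $t=b+u^2/m$. Let $Y_v$ be the quotient by $\mathbb{G}_m^2$ of
\begin{equation}\label{eY}
z^2=a_0w^4+ua_1w^3x+a_2w^2x^2+ua_3wx^3+a_4x^4,\qquad (u,m)\neq0,\;\;(w,x)\neq0,
\end{equation}
with $\Delta_1:=\{u=0\}$ and $\Delta_2:=\{w=0\}$.\footnote{Elliptic surfaces of this type occur as resolutions of I-surfaces with an elliptic singularity \cite{FPR}. The degeneration of a double fiber to a $\frac14(1,1)$ point, which takes place along $V_0$, is one of those studied by Kawamata \cite{Ka}.} It fibers over the $t$-line, with fiber $2\Delta_1$ over $b$. Setting $m=1$, $y=x/(uw)$ and $\eta=uz/w^2$, we find that the generic fiber is
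\begin{equation}\label{egen}
\eta^2=\ell\,G(y).
\end{equation}

\begin{lem}\label{Lframe}
The $Y_v$ form a family of frames over $V$, and all fibers of $Y_v\to\PP^1$ are irreducible. For $v\notin V_0$, $Y_v$ is smooth. For $v\in V_0$, it is obtained from $S_v$ by blowing up $q_v$ and contracting the strict transform of $f_1^{-1}(b)$; here $\Delta_1$ is the image of the exceptional curve, and $\Delta_2$ is the strict transform of the fiber of $f_2$ through $q_v$.
\end{lem}

\begin{proof}
Away from $\Delta_1$, the condition on $\delta$ makes $Y_v$ smooth with irreducible fibers. In the chart $m=1$, $Y_v$ is the quotient of a family of genus one curves over the $u$-line by $(u,w,x,z)\mapsto(-u,w,-x,-z)$. The curve over $u=0$ is
$$z^2=a_0(b)w^4+a_2(b)w^2x^2+a_4(b)x^4.$$
If $a_0(b)\neq0$, it is smooth and the involution is free. If $a_0(b)=0$, it is irreducible with one node $x=z=0$; this is the only fixed point, and its two branches are preserved. So $Y_v$ is normal, and $\Delta_1$ is smooth or nodal of genus one. Next, $\Delta_2$ is the double cover of $\PP^1$ branched at $b$ and the zeroes of $a_4$. It meets $\Delta_1$ transversally at the image of the two points $u=w=0$, which the involution exchanges. In the cover, $\{uw=0\}$ is a flat family of nodal Cartier divisors. Hence the $\Delta_i$ are flat over $V$, and the pairs are log canonical by inversion of adjunction.

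By adjunction $K_{Y_v}$ has bidegree $(1,0)$, so $K_{Y_v}+\Delta=2\Delta_1+\Delta_2$ has bidegree $(2,1)$. This class is ample on the toric surface with coordinates $(u,m,w,x)$, over which $Y_v$ is finite. We have $\Delta_1^2=0$ and $\Delta_1\Delta_2=1$. Since $\{x=0\}\sim\Delta_1+\Delta_2$ misses $\Delta_2$, also $\Delta_2^2=-1$. The volume is therefore $3$.

Now let $v\in V_0$. Putting $\eta=\ell\eta_0$ identifies $Y_v\setminus\Delta_1$ with $S_v\setminus f_1^{-1}(b)$, and $\Delta_2$ with $\{y=\infty\}$ there. The functions $1/y=uw/x$ and $\eta_0/y^2=uz/x^2$ are local coordinates on $S_v$ at $q_v$. Both have order one along $\Delta_1$, and their ratio is nonconstant on it. So $\Delta_1$ defines the same valuation as the exceptional curve over $q_v$. The two normal surfaces in the statement are thus isomorphic in codimension one, hence isomorphic. The contracted curve is a smooth rational $(-4)$-curve, giving a $\frac14(1,1)$ point. Finally, all the $Y_v$ have rational singularities, so $h^i(\cO_{Y_v})$ is constant on $V$ \cite{DJ} and agrees with that of a K3 surface.
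\end{proof}

\subsection{Moving the double fiber}

The quartic in \eqref{egen} has invariants $\ell^4I$ and $\ell^6J$. Accordingly the Jacobian of $Y_v\to\PP^1$ is the elliptic K3 surface
$$A\colon\;\;\zeta^2=\theta^3-27I\theta-27J,$$
and the covariants of the quartic give a dominant rational map $Y_v\dashrightarrow A$ depending algebraically on $v$ \cite{A+}. We also need the following result of $2$-descent \cite{CF}. Over a field $K$ of characteristic zero, attach to a quartic $c_4y^4+\cdots+c_0$ with invariants $I,J$ and $4I^3\neq J^2$ the element
$$\tfrac13(4c_4\varphi+3c_3^2-8c_4c_2)\in K[\varphi]/(\varphi^3-3I\varphi+J).$$
If these elements for two quartics with the same invariants are units differing by a square, then the quartics differ by a substitution in $\mathrm{GL}_2(K)$ and a square factor.

\begin{prop}\label{Pfiber}
If $v_1,v_2\in V_0$ have the same $I$ and $J$, then $Y_{v_1}\approx Y_{v_2}$.
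\end{prop}

\begin{proof}
Let $\Phi\subset V$ be the set of all $v$ with these $I,J$. It is cut out by $22$ equations, so its components have dimension at least $3$. Write $\Sigma\subset\PP^1$ for the zeroes of $\delta$. Since $\delta(b)$ is a nonzero constant times the value of $a_0a_4(a_2^2-4a_0a_4)^2$ at $b$, a point of $\Phi$ lies in $V_0$ if and only if $b\in\Sigma$.

Let $\pi\colon C\to\PP^1$ be the smooth triple cover defined by $\varphi^3-3I\varphi+J=0$. It is connected, for a factorization of the cubic would make $\delta$ divisible by the square of a resultant of positive degree. Up to squares, the element attached to \eqref{egen} (rescaled to have invariants $I,J$) is
$$\xi_v:=\ell\,(4a_4\varphi+3\ell a_3^2-8a_2a_4)\in\CC(C)^*.$$
If $\xi_v/\xi_{v'}$ is a square, then the generic fibers of $Y_v$ and $Y_{v'}$ are isomorphic, compatibly with the degree two divisor classes cut out by $y$.

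\smallskip
\emph{Step 1: the divisor of $\xi_v$.} In terms of the roots $y_j$ of $G$, we have $\xi_v=3\ell^2a_4^2(y_1+y_2-y_3-y_4)^2$. So the three sheets of $C$ correspond to partitions of the roots into two pairs, and the six sheets of the cover $\sqrt{\xi_v}$ correspond to the pairs themselves. Over $\Sigma$ the local monodromy of the roots is a transposition, and this produces no ramification of the double cover of $C$. The only other point with nontrivial monodromy is $b$, when $v\notin V_0$. There the roots $y=x/(uw)$ have leading terms $\pm r_1/u,\pm r_2/u$ with $u^2=\ell$, and the monodromy is $(12)(34)$. This fixes all three partitions, and swaps the two pairs in exactly two of them. Hence $\mathrm{div}(\xi_v)$ is even for $v\in V_0$, whereas for $v\notin V_0$
\begin{equation}\label{ediv}
\mathrm{div}(\xi_v)=\pi^*b-c_v-2D_v
\end{equation}
for a unique point $c_v\in\pi^{-1}(b)$ and a unique divisor $D_v$.

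\smallskip
\emph{Step 2: leaving $V_0$.} On $\Phi\cap V_0$ there are finitely many possibilities for $b$ and (as $\Pic(C)[2]$ is finite) for $\xi_v$ modulo squares. Suppose that $v$ and $v'$ share them. The isomorphism of generic fibers extends to $S_v\cong S_{v'}$ over $\PP^1$. Denote the fiber classes of $f_i$ by $F_i$. The fibers of $f_1$ being irreducible, $F_2$ is sent to $F_2+kF_1$ for some $k$, and $F_2^2=0$ forces $k=0$. So the two $(4,4)$-forms differ by a scalar and a constant M\"obius transformation of $y$. The latter fixes $\infty$, and determines the scalar through $I$ and $J$. Therefore $\dim(\Phi\cap V_0)\leq2$.

Consequently there are irreducible curves $T_j\subset\Phi$ through $v_j$ ($j=1,2$) which are not contained in $V_0$. The function $b$ is nonconstant on $T_j$, since it takes values both in and outside $\Sigma$. At a general point of $T_j$, the line $H^{2,0}(Y_v)$ is pulled back from the fixed surface $A$, and so is flat. By Corollary \ref{Cpath}, $Y_v\approx Y_{v_j}$ for all $v\in T_j$.

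\smallskip
\emph{Step 3: the two paths meet.} Consider the curve
$$\hat C:=\{(c,M)\in C\times\Pic^1(C)\mid M^{\otimes2}\cong\pi^*\cO(1)\otimes\cO(-c)\}.$$
It is the pullback of the \'etale squaring map $\Pic^1(C)\to\Pic^2(C)$ along an Abel--Jacobi map. The latter is surjective on fundamental groups, so $\hat C$ is irreducible. Applying \eqref{ediv} at the generic point of $T_j$ gives a rational map $T_j\dashrightarrow\hat C$, $v\mapsto(c_v,\cO(D_v))$. It is dominant because $b$ is nonconstant.

We can therefore find $v\in T_1\setminus V_0$ and $v'\in T_2\setminus V_0$ with the same image in $\hat C$. Then $\xi_v/\xi_{v'}$ is a square, and the relatively minimal fibrations $Y_v$ and $Y_{v'}$ are isomorphic over $\PP^1$. The isomorphism matches the double fibers. As all fibers are irreducible, it carries $\Delta_2$ to an irreducible curve in the class $\Delta_2+k\Delta_1$, whose square is $2k-1$. So $k=0$, and since $\Delta_2^2<0$ that curve is $\Delta_2$. The frames $Y_v$ and $Y_{v'}$ are isomorphic, and $Y_{v_1}\approx Y_{v_2}$.
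\end{proof}

\subsection{Moving a point on the K3 surface}

Call a smooth K3 double cover $(f_1,f_2)\colon S\to\PP^1\times\PP^1$ \emph{good} if each $f_i$ has $24$ singular fibers, and the fiber of $f_{3-i}$ through each of their nodes is smooth. A general $S$ is good. Indeed, a general rational quartic curve in the space of binary quartics is transverse to the discriminant. The second condition is open and nonempty on the irreducible variety of $(4,4)$-forms with a marked point of tangency to a given ruling, and this variety is generically finite over the space of forms.

By Lemma \ref{Lframe}, each node $q$ of a fiber of $f_1$ on a good $S$ gives a frame $Y(S,q)$. So does each node of a fiber of $f_2$, upon exchanging the two fibrations.

\begin{prop}\label{Ppoint}
For a good $S$, we have $Y(S,q)\approx Y(S,q')$ for any two nodes $q,q'$ of fibers of $f_1$ or $f_2$.
\end{prop}

\begin{proof}
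Choose a smooth connected curve $T$ mapping to $S$ and passing through $q$ and $q'$, such that at all its other points $p$ the fibers $F_1(p),F_2(p)$ through $p$ are smooth and meet transversally. Let $\tilde{\cY}$ be the blowup of $S\times T$ along the graph. Let $\tilde\Delta_i$ be the pullback of the divisor swept out by the $F_i(p)$, minus the exceptional divisor. On the fiber $\mathrm{Bl}_pS$, with exceptional curve $e$, we have
$$\tilde\Delta_i\sim F_i-e,\qquad\tilde\Delta_1\tilde\Delta_2=1,\qquad K+\tilde\Delta\sim F_1+F_2-e.$$
For general $p$, the $\tilde\Delta_i$ are the strict transforms of the $F_i(p)$. When $p$ is a node, say of $F_1(p)$, we get instead $\tilde\Delta_1=R+e$, where $R$ is the strict transform. Since $F_1F_2=2$, the curve $\tilde\Delta_2$ then misses $R$ and meets $e$ once. In all cases $\tilde\Delta$ is nodal.

Write $K+\tilde\Delta\sim\tilde\Delta_2+F_1$. This class has square $3$, and has degree $1$ on $\tilde\Delta_2$. Any other curve has nonnegative degree, with equality only if it lies in a fiber of $f_1$ and misses $\tilde\Delta_2$. The only such curve is $R$. So the relative log canonical model $(\cY,\Delta)\to T$, which exists by \cite{HX}, contracts just the curves $R$ over $q$ and $q'$.

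This model is a stable family of pairs \cite[Ch.~2]{Ko4}. Its two special fibers are $S_2$ with one singular point, hence normal; by Lemma \ref{Lframe} they are $Y(S,q)$ and $Y(S,q')$. The map $\tilde\Delta_i\to\cY$ factors through the stabilization of the family of pointed curves $(\tilde\Delta_i,\tilde\Delta_1\cap\tilde\Delta_2)$, and embeds each fiber of the latter. So the $\Delta_i$ are flat, and we have a family of frames. As $H^{2,0}(\mathrm{Bl}_pS)=H^{2,0}(S)$, Corollary \ref{Cpath} applies.
\end{proof}

\subsection{A dense orbit of periods}

It remains to see where these two moves lead. We use the Torelli theorem and the surjectivity of the period map for K3 surfaces, for which we refer to \cite{Hu}.

In the K3 lattice $\mathrm{U}^3\oplus E_8(-1)^2$, let $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ be standard bases of two of the hyperbolic planes. Set $F_1=\alpha_1+\alpha_2$, $F_2=\beta_1+\beta_2$, $\alpha=\alpha_1-\alpha_2$, and $\beta=\beta_1-\beta_2$. Then
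$$L:=\langle F_1,F_2\rangle^{\perp}=\langle\alpha,\beta\rangle\oplus\mathrm{U}\oplus E_8(-1)^2,\qquad\alpha^2=\beta^2=0,\quad\alpha\beta=2.$$
Orthogonal projection to $L_{\QQ}$ identifies $F_1^{\perp}/\ZZ F_1$ and $F_2^{\perp}/\ZZ F_2$ with the unimodular lattices
$$L_1:=L+\ZZ\tfrac{\alpha}{2}\qquad\text{and}\qquad L_2:=L+\ZZ\tfrac{\beta}{2}.$$
Let $\cD=\{[\sigma]\in\PP(L_{\CC})\mid\sigma^2=0,\;\sigma\bar\sigma>0\}$ be the $18$-dimensional period domain, and let $\Gamma\subset\mathrm{O}(L_{\QQ})$ be the group generated by $\mathrm{O}(L_1)$ and $\mathrm{O}(L_2)$.

\begin{lem}\label{Ldense}
Every $\Gamma$-orbit in $\cD$ is dense.
\end{lem}

\begin{proof}
Take orthogonal roots $\rho_1,\rho_2$ in $E_8(-1)^2$. The vectors $\frac{\alpha}{2}+\rho_1\in L_1$ and $\frac{\beta}{2}+\rho_2\in L_2$ have square $-2$ and product $\frac12$. The composite of their reflections belongs to $\Gamma$. It rotates the definite plane they span, with trace $-\frac74$, and fixes the complement. The trace is not an algebraic integer, so the rotation has infinite order, and the closure of $\Gamma$ in $\mathrm{O}(2,18)$ has nonzero Lie algebra. This Lie algebra is normalized by $\mathrm{O}(L_1)$. By Borel's density theorem \cite{Bo} it is an ideal, hence all of $\mathfrak{so}(2,18)$. Finally, the element of $\Gamma$ acting by $-1$ on $\mathrm{U}$ and trivially on its complement exchanges the two components of $\cD$.
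\end{proof}

If $\sigma\in\cD$ is orthogonal to no nonzero vector of $L$, the marked K3 surface $S_{\sigma}$ with this period has Picard lattice $\langle F_1,F_2\rangle$. There are no $(-2)$-classes, so (after a possible change of sign) the $F_i$ define genus one fibrations, which exhibit $S_{\sigma}$ as a double cover of $\PP^1\times\PP^1$. The covers which are not good depend on at most $17$ moduli. Since $\Gamma$ is countable, there is a $\Gamma$-invariant set $\cD^{\circ}\subset\cD$, with complement of measure zero, on which $S_{\sigma}$ is good of Picard rank two.

We claim that
\begin{equation}\label{eorbit}
Y(S_{\sigma},q)\approx Y(S_{\gamma\sigma},q')\qquad\text{for all $\sigma\in\cD^{\circ}$, $\gamma\in\Gamma$, and nodes $q,q'$.}
\end{equation}
By symmetry it suffices to treat $\gamma\in\mathrm{O}(L_1)$, and by Proposition \ref{Ppoint} we may take $q,q'$ to be nodes of fibers of $f_1$. The Jacobian of $(S_{\sigma},f_1)$ is a moduli space of sheaves with Mukai vector $(0,F_1,0)$. Its second cohomology is therefore $\mathrm{U}\oplus(F_1^{\perp}/\ZZ F_1)=\mathrm{U}\oplus L_1$, with period $\sigma$ (\cite{Mu}, \cite[Ch.~11, \S4]{Hu}).\footnote{The relation between these double covers, their Jacobians, and index two sublattices is studied by van Geemen \cite{vG}.} So $\gamma$ induces a Hodge isometry between the Jacobians of $(S_{\sigma},f_1)$ and $(S_{\gamma\sigma},f_1)$. They are isomorphic by the Torelli theorem, and isomorphic as elliptic surfaces because their Picard lattice $\mathrm{U}$ allows only one fibration. Use this to identify the two bases, and choose $t$ with $\infty$ outside the discriminant. The invariants of the two $(4,4)$-forms are now $(I,J)$ and $(c^4I,c^6J)$ for some $c\in\CC^*$, and become equal when the second form is divided by $c^2$. Proposition \ref{Pfiber} gives \eqref{eorbit}.

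Fix $\sigma\in\cD^{\circ}$ and a $\lambda$-class $\cE\subset\MB$ meeting $[Y(S_{\sigma},q)]$. Every point of $\cD^{\circ}$ is the period of some $S_v$ with $v\in V_0$. By Sard's theorem, there is a ball in $V_0$ on which a branch of the period map is a submersion. By Lemma \ref{Ldense}, the $v$ with period in $\Gamma\sigma$ are dense in that ball, and so Zariski dense in $V_0$. For each of them, \eqref{eorbit} says that $[Y_v]$ meets $\cE$.

The decorations of the $Y_v$ form a finite cover of $V_0$. On some irreducible component dominating $V_0$, the points mapping into $\cE$ must then be Zariski dense. Let $V'$ be a resolution of this component. By Proposition \ref{Pcap} it carries a stable family, and the resulting morphism $V'\to\MB$ has image in the Zariski closure $\overline{\cE}$. But $V'$ contains curves along which $H^{2,0}(Y_v)=H^{2,0}(S_v)$ is not flat. Again by Proposition \ref{Pcap}, these give curves of positive $\lambda$-degree in $\overline{\cE}$. We have arrived at

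\begin{thm}\label{Tmain}
For every $g\geq1$, the moduli space $\MB_{8g-1,g+2}$ of stable surfaces has a $\lambda$-class whose Zariski closure contains a curve of positive $\lambda$-degree. Consequently no morphism from $\MB_{8g-1,g+2}$ to a scheme contracts exactly the $\lambda$-trivial curves, and the Hodge line bundle is not semiample.
\end{thm}

\begin{rem}
(i) The proof only involves families over smooth bases, so the conclusion also holds for the reduced moduli space.

(ii) Theorems \ref{Tnorm} and \ref{Tmain} are compatible because the chains pass from one branch of $\MB$ to another. The source of this branching is the pair of smoothings of the $\frac14(1,1)$ singularity found by Pinkham \cite{Pi}. Proposition \ref{Pfiber} uses the $\QQ$-Gorenstein one. Proposition \ref{Ppoint} uses the one with a simultaneous resolution, in which $K_{\cY}$ fails to be $\QQ$-Cartier. It is still admissible because $K_{\cY}+\Delta$ is $\QQ$-Cartier, and this is the reason for introducing the curves $\Delta_i$ and their caps.
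\end{rem}

\begin{thebibliography}{GGLR}

\bibitem[A+]{A+} S.~Y.~An, S.~Y.~Kim, D.~Marshall, S.~Marshall, W.~McCallum and A.~Perlis, \emph{Jacobians of genus one curves}, J. Number Theory \textbf{90} (2001), 304--315.

\bibitem[BFMT]{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri and J.~Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov}, arXiv:2508.19215.

\bibitem[Bo]{Bo} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966), 78--89.

\bibitem[CF]{CF} J.~Cremona and T.~Fisher, \emph{On the equivalence of binary quartics}, J. Symbolic Comput. \textbf{44} (2009), 673--682.

\bibitem[DJ]{DJ} P.~Du Bois and P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris \textbf{279} (1974), 745--747.

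\bibitem[FPR]{FPR} M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, Math. Nachr. \textbf{290} (2017), 794--814.

\bibitem[Fu]{Fu} O.~Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. \textbf{187} (2018), 639--665.

\bibitem[FF]{FF} O.~Fujino and T.~Fujisawa, \emph{Variations of mixed Hodge structure and semipositivity theorems}, Publ. RIMS \textbf{50} (2014), 589--661.

\bibitem[Ft]{Ft} T.~Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo \textbf{30} (1983), 353--378.

\bibitem[vG]{vG} B.~van Geemen, \emph{Some remarks on Brauer groups of K3 surfaces}, Adv. Math. \textbf{197} (2005), 222--247.

\bibitem[GGLR]{GGLR} M.~Green, P.~Griffiths, R.~Laza and C.~Robles, \emph{Period mappings and properties of the augmented Hodge line bundle}, arXiv:1708.09523.

\bibitem[Gr]{Gr} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

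\bibitem[HX]{HX} C.~Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Ha]{Ha} M.~Hattori, \emph{On positivity of CM line bundles on the moduli space of klt good minimal models with $\kappa=1$}, arXiv:2601.18208.

\bibitem[HLS]{HLS} Z.~Hu, K.~Liu and Y.~Shen, \emph{Semiampleness of Hodge line bundles and b-semiampleness of the moduli part}, arXiv:2611.12744.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Moderate degenerations of algebraic surfaces}, in ``Complex algebraic varieties (Bayreuth, 1990)'', Lecture Notes in Math. \textbf{1507}, Springer, 1992, 113--132.

\bibitem[Ke]{Ke} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[KL]{KL} M.~Kerr and R.~Laza, \emph{Hodge theory of degenerations, (I): consequences of the decomposition theorem}, Selecta Math. \textbf{27} (2021), no.~71.

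\bibitem[Ko1]{Ko1} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, \emph{Two examples of surfaces with normal crossing singularities}, Sci. China Math. \textbf{54} (2011), 1707--1712.

\bibitem[Ko3]{Ko3} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Ko4]{Ko4} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KK]{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[Mu]{Mu} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in ``Vector bundles on algebraic varieties (Bombay, 1984)'', Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[Na]{Na} Y.~Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. \textbf{52} (1973), 197--259.

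\bibitem[Pa]{Pa} S.~G.~Park, \emph{Indeterminacy of period map and Griffiths heights for hypersurfaces}, arXiv:2610.34429.

\bibitem[Pi]{Pi} H.~Pinkham, \emph{Deformations of algebraic varieties with $\mathbb{G}_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Sd]{Sd} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[St]{St} J.~Steenbrink, \emph{Cohomologically insignificant degenerations}, Compositio Math. \textbf{42} (1980/81), 315--320.

\bibitem[SZ]{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure, I}, Invent. Math. \textbf{80} (1985), 489--542.

\end{thebibliography}

\end{document}
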